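\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\ve}[1]{{\mathbf #1}}
\newcommand{\bphi}{\boldsymbol\phi}
\newcommand{\bkap}{\boldsymbol\kappa}
\newcommand{\bPsi}{\boldsymbol\Psi}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Closed-form orthonormal Hermite-type eigenvectors\\ of the discrete Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
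Orthonormal eigenvectors of the discrete Fourier transform (DFT) that approximate Hermite functions have so far been obtained by diagonalizing a matrix or by orthogonalizing a family of vectors. We show that they can be written in closed form. When the length $N$ is twice an odd number, one explicit cosine kernel turns every orthonormal basis of even and odd vectors in $\R^{N/2}$ into an orthonormal eigenbasis of the DFT. A radix-two version covers powers of two. Applying this to Kravchuk functions, we obtain an explicit discrete fractional Fourier transform which is exactly unitary and additive, reduces to the DFT, converges to the continuous transform and takes $O(N\log N)$ arithmetic operations. For $N\equiv2\pmod 4$ we also give a Mehler formula, and a second closed form whose first $N/20$ vectors are exponentially close to Hermite functions. A cruder formula covers all remaining lengths.
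\end{abstract}

\section{Introduction}

The Hermite functions $\psi_n(x)=(\sqrt\pi\,2^nn!)^{-1/2}H_n(x)e^{-x^2/2}$ form an orthonormal basis of $L_2(\R)$. The fractional Fourier transform $\Phi_\alpha$ is defined by $\Phi_\alpha\psi_n=e^{-\ii n\alpha}\psi_n$, and $\Phi_{\pi/2}$ is the ordinary Fourier transform. This definition is useful because everything in it is explicit. In particular, the kernel of $\Phi_\alpha$ is a boundary value of Mehler's formula
\begin{equation}\label{mehler}
\sum_{n\ge0}t^n\psi_n(x)\psi_n(y)=\frac1{\sqrt{\pi(1-t^2)}}\exp\Big(\frac{4xyt-(1+t^2)(x^2+y^2)}{2(1-t^2)}\Big),\qquad |t|<1.
\end{equation}

The discrete Fourier transform (DFT) of length $N$ has only four eigenvalues, so its fractional powers depend on a choice of eigenvectors. Kuznetsov \cite{Kuz} formulates the goal as follows: the eigenvectors should be orthogonal, convergent to Hermite functions, analytically tractable and efficiently computable. In signal processing one asks, correspondingly, for a discrete fractional transform which is unitary, is additive in $\alpha$, reduces to the DFT, approximates $\Phi_\alpha$, has a closed form and is as fast as the FFT. The survey \cite{Su} compares the existing candidates.

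The known constructions meet some of these requirements. Explicit orthogonal eigenvectors come from Dirichlet characters \cite{Morton,PWD}, from the Weil representation \cite{GH,WG} and, for square $N$, from Dirac combs \cite{Bradley}, but they bear no resemblance to Hermite functions. Mehta's periodized Hermite functions \cite{Mehta} are explicit eigenvectors which are not orthogonal. The bases of Dickinson and Steiglitz \cite{DS} and Gr\"unbaum \cite{Grunbaum} are found by diagonalizing a commuting matrix; the first underlies the standard discrete fractional transform \cite{CKO}. Kuznetsov \cite{Kuz} found explicit non-orthogonal eigenvectors of small support, applied the Gram--Schmidt procedure and proved convergence of the first eight vectors. Kuznetsov and Kwa\'snicki \cite{KK} characterized this basis by an uncertainty principle and proved that each vector converges at the rate $N^{-1+\epsilon}$. Their three-term recurrence has coefficients which must be computed along with the vectors. There are also explicit transforms that bypass the eigenvectors of the DFT. Those based on sampled chirps \cite{OAKB,PD} are fast but not exactly additive, while the Fourier--Kravchuk transform of Atakishiyev and Wolf \cite{AW} is unitary and additive but does not reduce to the DFT.

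In this paper we give what are, to our knowledge, the first orthonormal Hermite-type eigenbases in closed form. By this we mean a formula with a bounded number of nested sums, products and elementary Gaussian integrals, which involves no eigenvalue problem, determinant or orthogonalization procedure. For $N\equiv2\pmod4$ and $n<N/2$ the formula reads
\begin{equation}\label{intro}
\phi_n(k)=\sqrt{\frac2N}\,\sum_{b}\kappa_n(b)\cos\Big(\frac{\pi(k^2-4kb+2b^2)}N+\frac{(2n-1)\pi}8\Big),
\end{equation}
where, for $n$ up to about $N/(2\pi)$, one may take $\kappa_n$ to be a Kravchuk function.

The quadratic form in \eqref{intro} is the phase of the kernel of $\Phi_{\pi/4}$, sampled on two lattices whose spacings have ratio $\sqrt2$. The DFT exchanges the resulting chirps with their complex conjugates, and the two families are orthogonal because a Gauss sum vanishes. Hence \eqref{intro} produces exact orthonormal eigenvectors from \emph{any} real orthonormal vectors $\bkap_n$ of the correct parity. The eigenvalue equation disappears from the problem, and we are free to choose $\bkap_n$ among classical orthogonal systems.

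Section \ref{sec_results} contains the results and Section \ref{sec_proofs} the proofs. The main construction applies to $N\equiv2\pmod 4$, to powers of two, and to the DFT with half-integer indices when $4\mid N$. The other lengths are treated in the Appendix by a different method, with weaker estimates.

\section{Results}\label{sec_results}

We write $e(x)=\exp(2\pi\ii x)$, and $C$ denotes absolute constants. For $\sigma,\tau\in\{0,1/2\}$ let $V_N^{\sigma,\tau}$ be the $N$-dimensional space of functions on $\Z+\sigma$ satisfying $a(k+N)=e(\tau)a(k)$, and put $V_N^\sigma=V_N^{\sigma,\sigma}$. Unless a range is indicated, sums are taken over one period. We set $\ve a\cdot\ve b=\sum_k a(k)b(k)$, $\langle\ve a,\ve b\rangle=\ve a\cdot\overline{\ve b}$ and $\|\ve a\|^2=\langle\ve a,\ve a\rangle$. The DFT is the unitary operator on $V_N^\sigma$ given by
$$
(\F\ve a)(l)=N^{-1/2}\sum_k e(-kl/N)a(k).
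$$
Its square is the reflection $(R\ve a)(k)=a(-k)$. For $\sigma=0$ this is the usual DFT. For $\sigma=1/2$, which we allow only for even $N$, it is the centered DFT with half-integer indices.

Let $\N=\{0,1,\dots,N-2,N\}$ if $N$ is even and $\sigma=0$, and let $\N=\{0,1,\dots,N-1\}$ otherwise. An \emph{orthonormal eigenbasis} is an orthonormal basis $\{\bphi_n\}_{n\in\N}$ with $\F\bphi_n=(-\ii)^n\bphi_n$. For $\sigma=0$ this labelling agrees with the classical multiplicities of the eigenvalues \cite{MP}.

A Schwartz function $f$ is represented in $V_N^{\sigma,\tau}$ by its periodized samples
$$
[f](k)=(2\pi/N)^{1/4}\sum_{j\in\Z}e(j\tau)f\big(\sqrt{2\pi/N}\,(k+jN)\big).
$$
We denote $\bPsi_n=[\psi_n]\in V_N^\sigma$. For $n\le N/8$ and $|k|\le N/2$ the terms with $j\neq0$ contribute $O(e^{-N/3})$ in norm (Lemma \ref{lem_samples}), so Theorems \ref{thm_acc}--\ref{thm_all} hold equally for the plain samples used in \cite{Kuz,KK}.

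\subsection{The case when $N=4L+2$}

We call the pair $(N,\sigma)$ \emph{balanced} if $N\equiv2\pmod4$ and $\sigma=0$, or if $N\equiv0\pmod4$ and $\sigma=1/2$. The same formulas cover both cases. Put
$$
M=N/2,\qquad h=\sqrt{2\pi/M},\qquad B=\{b\in\Z+\sigma\;:\;|b|\le(M-1)/2\}.
$$
The set $B$ has $M$ elements. For $\ve v\in\R^B$ define
\begin{equation}\label{def_lift}
(\Lambda_n\ve v)(k)=\sqrt{\frac2N}\,\sum_{b\in B}v(b)\cos\Big(\frac{\pi(k^2-4kb+2b^2)}N+\frac{(2n-1)\pi}8\Big).
\end{equation}
Our first result describes the four eigenspaces.

\begin{theorem}\label{thm_lift}
Let $(N,\sigma)$ be balanced and $n\ge0$. Then $\Lambda_n$ maps $\{\ve v\in\R^B: R\ve v=(-1)^n\ve v\}$ isometrically onto the space of real vectors $\ve a\in V_N^\sigma$ with $\F\ve a=(-\ii)^n\ve a$.
\end{theorem}

For example, taking $\ve v$ supported at $\pm b$ shows that the vectors
$$
2N^{-1/2}\cos\big(\pi(k^2+2b^2)/N-\pi/8\big)\cos(4\pi kb/N),\qquad b\in B,\; b>0,
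$$
are orthonormal and fixed by $\F$.

For $n<M$ put $m(n)=n$. For $n\in\N$ with $n\ge M$, let $m(n)$ be whichever of $N-n$ and $N-n-2$ is congruent to $n+2$ modulo $4$.

\begin{corollary}\label{cor_basis}
If $\{\bkap_n\}_{0\le n<M}$ is an orthonormal basis of $\R^B$ with $R\bkap_n=(-1)^n\bkap_n$, then the vectors $\bphi_n=\Lambda_n\bkap_{m(n)}$, $n\in\N$, form a real orthonormal eigenbasis.
\end{corollary}

We make two explicit choices of $\bkap_n$. Below $\boldsymbol\delta_b$ is the unit vector supported at $b$.

\begin{definition}[The Kravchuk basis]\label{def_K}
Let $K$ be the least integer with $K\ge M/\pi-1$ and $K\equiv M-1\pmod2$. For $0\le n\le K$ and $|b|\le K/2$ put
\begin{equation}\label{def_krav}
\kappa_n(b)=2^{-K/2}\binom K{K/2+b}^{1/2}\binom Kn^{-1/2}\sum_{j=0}^n(-1)^j\binom{K/2-b}j\binom{K/2+b}{n-j},
\end{equation}
and put $\kappa_n(b)=0$ for $|b|>K/2$. For $K<n<M$ let $\bkap_n=(\boldsymbol\delta_b+(-1)^n\boldsymbol\delta_{-b})/\sqrt2$, where $b=K/2+\lceil(n-K)/2\rceil$.
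\end{definition}

The second choice keeps the Hermite polynomials and slightly changes the Gaussian weight.

\begin{definition}[The Hermite basis]\label{def_H}
Let $q=\lfloor M/16\rfloor$, $\rho(t)=he^{-h^2t^2}$ and
$$
B_0=\{b\in B:|b|<2q\},\qquad B_1=\{b\in B:|b|\le(M-1)/2-q\}.
$$
Put $w=0$ outside $B_1$ and $w=\rho$ on $B_1\setminus B_0$. For $b\in B_0$ put
$$
w(b)=\int_\R\ell_b(t)\rho(t)\,\dd t-\sum_{c\in B_1\setminus B_0}\ell_b(c)\rho(c),\qquad
\ell_b(t)=\prod_{c\in B_0\setminus\{b\}}\frac{t-c}{b-c}.
$$
These numbers are positive for large $M$ (Lemma \ref{lem_quad}); for the finitely many other $M$ we take $q=0$ instead. Let $\ve c_n$ be the normalization of $\boldsymbol\delta_b+(-1)^n\boldsymbol\delta_{-b}$, where $b=(M-1)/2-\lfloor n/2\rfloor$. Define
\begin{equation}\label{def_herm}
s_j(b)=\Big(\frac{w(b)}{\sqrt\pi\,2^jj!}\Big)^{1/2}H_j(hb),\qquad
\bkap_n=\ve c_n-\sum_{0\le j<2q}\big(\ve c_n\cdot(\ve s_j-\ve c_j)\big)(\ve s_j-\ve c_j).
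\end{equation}
For $n<2q$ this reduces to $\bkap_n=\ve s_n$.
\end{definition}

The next theorem is our main result.

\begin{theorem}\label{thm_acc}
Let $(N,\sigma)$ be balanced. For either choice above, the vectors $\bphi_n=\Lambda_n\bkap_{m(n)}$ form a real orthonormal eigenbasis. For $0\le n\le N/20$ we have
\begin{itemize}
\item[(i)] $\|\bphi_n-\bPsi_n\|\le C(n+1)^2/N$ for the Kravchuk basis;
\item[(ii)] $\|\bphi_n-\bPsi_n\|\le Ce^{-N/6}$ for the Hermite basis.
\end{itemize}
\end{theorem}

\subsection{The case when $N=2^r$}

For any even $N=2M$ and $b\in\frac12\Z$ we introduce the chirp
\begin{equation}\label{def_g}
g_b(k)=N^{-1/2}\,e\Big(\frac{k^2-4kb+2b^2}{2N}-\frac1{16}\Big),\qquad k\in\Z+\sigma.
\end{equation}
For $\beta\in\{0,1/2\}$ and $\tau\equiv\sigma+\beta+M/2\pmod1$, the formula $G_\beta\ve v=\sum_b v(b)\ve g_b$ defines an isometry from $V_M^{\beta,\tau}$ into $V_N^\sigma$ (Lemma \ref{lem_chirp}).

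Now let $N=2^r\ge4$ and $\sigma=0$, so that $\tau=\beta$. We build an eigenbasis of $V_N^0$ from eigenbases $\bphi_n^{M,0}$ of $V_M^0$ and $\bphi_n^{M,1/2}$ of $V_M^{1/2}$. The first is given recursively, starting from the balanced pair $(2,0)$. The second is given by Theorem \ref{thm_acc} if $M\ge4$, and for $M=2$ it consists of $(\boldsymbol\delta_{1/2}+(-1)^n\boldsymbol\delta_{-1/2})/\sqrt2$, $n=0,1$. Put
$$
\ve x_n=e(n/8)G_0\bphi_n^{M,0},\qquad \ve z_n=e(n/8)G_{1/2}\bphi_n^{M,1/2},
$$
and define
\begin{equation}\label{radix}
\bphi_n=\frac{\ve x_n+\ve z_n}{\sqrt2},\quad \bphi_{n'}=\frac{\ve x_n-\ve z_n}{\sqrt2}\quad(0\le n\le M-2),\qquad \bphi_{M-1}=\ve z_{M-1},\quad\bphi_M=\ve x_M,
\end{equation}
where $n'=N-n$ for even $n$ and $n'=N-n-2$ for odd $n$.

\begin{theorem}\label{thm_two}
The vectors \eqref{radix} form a real orthonormal eigenbasis for the usual DFT of length $N=2^r$. For $0\le n\le N/20$ we have
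$$
\|\bphi_n-\bPsi_n\|^2\le C(n+1)^a/N,
$$
with $a=2$ if the Kravchuk basis is used at each step, and $a=1$ if the Hermite basis is used.
\end{theorem}

\begin{remark}\label{rem_unroll}
The recursion can be solved. Two consecutive steps $\bphi\mapsto e(n/8)G_0\bphi$, from length $N/4$ to length $N\ge8$, send an eigenvector $\bphi$ to the vector equal to $\pm\phi(k/2)/\sqrt2$ at even $k$ and to zero at odd $k$. So every vector in \eqref{radix} is a sum of at most $r$ terms, each a dilate of a boundedly nested sum.
\end{remark}

\subsection{All lengths and the fractional transform}

The remaining lengths are covered by the following weaker result.

\begin{theorem}\label{thm_all}
For every $N$ and $\sigma=0$, the Appendix gives in closed form a complex orthonormal eigenbasis such that $\max_{n<\log N}\|\bphi_n-\bPsi_n\|\le N^{-1/4+o(1)}$ as $N\to\infty$.
\end{theorem}

Let $\{\bphi_n\}$ be the eigenbasis built from Kravchuk functions when $(N,\sigma)$ is balanced or when $N=2^r$ and $\sigma=0$. For all other $N$ let $\sigma=0$ and use Theorem \ref{thm_all}. We define
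$$
\F_\alpha\ve a=\sum_{n\in\N}e^{-\ii n\alpha}\langle\ve a,\bphi_n\rangle\bphi_n,\qquad\alpha\in\R .
$$

\begin{theorem}\label{thm_frft}${}$
\begin{itemize}
\item[(i)] $\F_\alpha$ is unitary, $\F_\alpha\F_{\alpha'}=\F_{\alpha+\alpha'}$ and $\F_{\pi/2}=\F$.
\item[(ii)] For every Schwartz function $f$ we have $\sup_\alpha\|\F_\alpha[f]-[\Phi_\alpha f]\|\to0$ as $N\to\infty$. The error is $O_f(N^{-1})$ in the balanced case and $O_f(N^{-1/2})$ for powers of two.
\item[(iii)] The expansion in the basis $\{\bphi_n\}$, its inverse and $\F_\alpha$ can each be computed exactly in $O(N\log N)$ complex arithmetic operations with precomputed constants.
\item[(iv)] For $N=2^r$ these three maps have quantum circuits with error $\epsilon$ and size polynomial in $r$ and $\log(1/\epsilon)$.
\end{itemize}
\end{theorem}

Our last result is a discrete counterpart of \eqref{mehler}.

\begin{theorem}\label{thm_mehler}
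Let $(N,\sigma)$ be balanced, let $G$ be the matrix with columns $\ve g_b$, $b\in B$, and put
$$
U(t)=\sum_{n<M}t^n\bkap_n\bkap_n^T,\qquad
P_\pm(t)=\tfrac12\big(GU(t)G^*+\overline GU(t)G^T\pm GU(\ii t)G^T\pm\overline GU(-\ii t)G^*\big).
$$
Then for complex $t\ne0$
$$
\sum_{n\in\N}t^n\bphi_n\bphi_n^T=P_+(t)+\tfrac12t^{N-2}\big((t^2+1)I-(-1)^M(t^2-1)R\big)P_-(1/t).
$$
For the Kravchuk basis, $U(t)$ consists of the $2\times2$ blocks coming from $n>K$ and of the block whose entry at $(i-K/2,j-K/2)$, $0\le i,j\le K$, is the Fourier--Kravchuk kernel
\begin{equation}\label{wigner}
\frac{\sqrt{i!\,(K-i)!\,j!\,(K-j)!}}{2^K}\sum_{l=\max(0,i+j-K)}^{\min(i,j)}\frac{(1+t)^{K-i-j+2l}(1-t)^{i+j-2l}}{l!\,(i-l)!\,(j-l)!\,(K-i-j+l)!}.
\end{equation}
\end{theorem}

\begin{remark}
Our bases, unlike that of \cite{KK}, are not singled out by a uniqueness property, and their vectors of large index are not claimed to resemble Hermite functions. The count in Theorem \ref{thm_frft}(iii) refers to exact arithmetic; we do not assert that this algorithm is stable in floating point. We also leave open whether a formula as short as \eqref{intro} exists for the lengths treated in the Appendix. For odd $N$ the relevant Gauss sums never vanish.
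\end{remark}

\section{Proofs}\label{sec_proofs}

Let $N=2M$ be even. We start from Gauss's formula
\begin{equation}\label{gauss}
\sum_{j=0}^{N-1}e\big(j^2/(2N)\big)=e(1/8)\sqrt N.
\end{equation}
It implies that for $\gamma\in\frac12\Z$
\begin{equation}\label{gauss2}
\sum_{j=0}^{N-1}e\big((j+\gamma)^2/N\big)=\begin{cases}e(1/8)\sqrt{2N}&\text{if }\gamma+N/4\in\Z,\\0&\text{otherwise.}\end{cases}
\end{equation}
Indeed, the summand has period $N$, and the shift $j\mapsto j+M$ multiplies it by $e(\gamma+N/4)$. This proves the second case. The sums for $\gamma=0$ and $\gamma=1/2$ add up to \eqref{gauss} with $2N$ in place of $N$, which proves the first.

\begin{lemma}\label{lem_chirp}
Let $N=2M$ and $b,c\in\frac12\Z$.
\begin{itemize}
\item[(i)] We have $\ve g_b\in V_N^\sigma$, $\ve g_{b+M}=e(\sigma+b+M/2)\ve g_b$ and $R\ve g_b=\ve g_{-b}$. The vectors $\ve g_b$, $0\le b<M$, form an orthonormal basis of $V_N^\sigma$.
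\item[(ii)] $\F\ve g_b=\overline{\ve g_{-b}}$.
\item[(iii)] $\ve g_b\cdot\ve g_c=M^{-1/2}e(-bc/M)$ if $b+c+\sigma+M/2\in\Z$, and $\ve g_b\cdot\ve g_c=0$ otherwise.
\end{itemize}
\end{lemma}

\begin{proof}
The identities in (i) follow by substitution. The product $\langle\ve g_b,\ve g_c\rangle$ is a unimodular multiple of $N^{-1}\sum_k e(-2k(b-c)/N)$, which gives orthonormality. Completing the square, we find
\begin{align*}
(\F\ve g_b)(l)&=\frac1N\,e\Big(-\frac{l^2+4lb+2b^2}{2N}-\frac1{16}\Big)\sum_ke\Big(\frac{(k-l-2b)^2}{2N}\Big),\\
\ve g_b\cdot\ve g_c&=\frac1N\,e\Big(-\frac{bc}M-\frac18\Big)\sum_ke\Big(\frac{(k-b-c)^2}N\Big).
\end{align*}
Since $k-l-2b$ is an integer, \eqref{gauss} gives (ii). Formula \eqref{gauss2} gives (iii).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm_lift} and Corollary \ref{cor_basis}]
Let $\ve v\in\R^B$ satisfy $R\ve v=(-1)^n\ve v$ and put $\ve u=e(n/8)\sum_{b\in B}v(b)\ve g_b$. Then $\Lambda_n\ve v=(\ve u+\overline{\ve u})/\sqrt2$ and $\|\ve u\|=\|\ve v\|$. In the balanced case $\sigma+M/2\in\Z+1/2$, while $b+c\in\Z$ for $b,c\in B$. Lemma \ref{lem_chirp}(iii) thus gives $\langle\ve u,\overline{\ve u}\rangle=0$, and so $\|\Lambda_n\ve v\|=\|\ve v\|$. By Lemma \ref{lem_chirp}(ii),
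$$
\F\ve u=(-1)^ne(n/4)\overline{\ve u}=(-\ii)^n\overline{\ve u},\qquad \F\overline{\ve u}=\ii^nR\ve u=(-\ii)^n\ve u .
$$
Hence $\F\Lambda_n\ve v=(-\ii)^n\Lambda_n\ve v$. The domains of $\Lambda_0,\dots,\Lambda_3$ have total dimension $2M=N$, so these four isometries are onto. Finally, $\Lambda_{n+4}=-\Lambda_n$.

For the corollary, observe that every $m\in\{0,\dots,M-1\}$ equals $m(n)$ for exactly two indices in $\N$, namely
\begin{equation}\label{labels}
n=m\qquad\text{and}\qquad n=N-1-m-(-1)^{M+m}\equiv m+2\pmod 4 .
\end{equation}
Two of the vectors $\bphi_n$ therefore either have different eigenvalues, or are, up to sign, images of orthogonal vectors under the same isometry.
\end{proof}

The next lemma shows that the passage from length $M$ to length $N$ introduces no error.

\begin{lemma}\label{lem_poisson}
Let $N=2M$, and let $\ve v_\beta=[\psi_n]$ be taken in the domain $V_M^{\beta,\tau}$ of $G_\beta$. Then
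\begin{equation}\label{split}
\bPsi_n=2^{-1/2}e(n/8)\big(G_0\ve v_0+G_{1/2}\ve v_{1/2}\big).
\end{equation}
If $(N,\sigma)$ is balanced, then $\bPsi_n=\Lambda_n\ve v_\sigma$.
\end{lemma}

\begin{proof}
We use \eqref{def_g} for all real $b$ and keep the notation $h=\sqrt{2\pi/M}$. By \eqref{mehler}, the identity $\Phi_{\pi/4}\psi_n=e(-n/8)\psi_n$ reads
$$
e^{-\ii\pi/8}\int_\R e^{\ii(x^2+y^2)/2-\ii\sqrt2xy}\psi_n(y)\,\dd y=2^{1/4}\sqrt\pi\,e(-n/8)\psi_n(x).
$$
With $x=k\sqrt{2\pi/N}$ and $y=ht$ this becomes
$$
\int_\R\psi_n(ht)g_t(k)\,\dd t=2^{-3/4}e(-n/8)\psi_n\big(k\sqrt{2\pi/N}\big).
$$
For $j\in\Z$ we have $g_t(k)e(-2jt)=e(j\sigma)g_t(k+jN)$. Unfolding the periodization and applying Poisson summation on $\frac12\Z$, we obtain
$$
(G_0\ve v_0+G_{1/2}\ve v_{1/2})(k)=h^{1/2}\sum_{b\in\frac12\Z}\psi_n(hb)g_b(k)
=2h^{1/2}\sum_{j\in\Z}e(j\sigma)\int_\R\psi_n(ht)g_t(k+jN)\,\dd t.
$$
As $h^{1/2}=2^{1/4}(2\pi/N)^{1/4}$, this proves \eqref{split}. In the balanced case Lemma \ref{lem_chirp} shows that complex conjugation exchanges the complementary ranges of $G_0$ and $G_{1/2}$. The vector $\bPsi_n$ is real, so its two components in \eqref{split} are conjugate. Thus $\bPsi_n=\sqrt2\re\big(e(n/8)G_\sigma\ve v_\sigma\big)=\Lambda_n\ve v_\sigma$.
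\end{proof}

We now turn to estimates. Let $y_n(b)=h^{1/2}\psi_n(hb)$, regarded as an element of $\ell_2(\Z+\sigma)$. The ladder relations for Hermite functions give, for fixed $i$ and $j$,
\begin{equation}\label{ladder}
\|x^i\psi_n^{(j)}\|_{L_2}=O\big((n+1)^{(i+j)/2}\big).
\end{equation}

\begin{lemma}\label{lem_samples}
For all $M\ge1$ and $m,n\le M/8$ we have
$$
\sum_{|b|\ge7M/16}|y_n(b)|\le Ce^{-M/3},\qquad |\langle\ve y_m,\ve y_n\rangle-\delta_{mn}|\le C(m+n+1)/M.
$$
In particular, $[\psi_n]\in V_M^{\sigma,\tau}$ has norm at most $C$, and its restriction to a centered period is within $Ce^{-M/3}$ of $\ve y_n$ in $\ell_2$.
\end{lemma}

\begin{proof}
Setting $t=1/15$ and $x=y$ in \eqref{mehler} gives
\begin{equation}\label{tail}
\psi_n(x)^2\le15^ne^{-7x^2/8}.
\end{equation}
At $x=7hM/16$ the right-hand side is below $e^{(0.34-1.05)M}$, and beyond this point it decreases geometrically in $b=x/h$, uniformly in $M$. This proves the first bound. The second follows from \eqref{ladder} and the error bound $Ch^2\|(\psi_m\psi_n)''\|_{L_1}$ for the midpoint rule.
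\end{proof}

Formula \eqref{def_krav} says that the rotation $(X,Y)\mapsto(X-Y,X+Y)/\sqrt2$ sends the monomial $p_{K/2+b}$ to $\sum_n\kappa_n(b)p_n$, where $p_j=\binom Kj^{1/2}X^{K-j}Y^j$. Thus the Kravchuk matrix is the $K$-th symmetric power of a rotation, and it is orthogonal. It is also clear that $R\bkap_n=(-1)^n\bkap_n$. We need two more classical identities \cite[Section 9.11]{KLS}. With $L=(K+1)/2$ and $A(x)=\max(L^2-x^2,0)^{1/2}$, they state that for $0\le n\le K$
\begin{gather}
A(b+\tfrac12)\kappa_n(b+1)+A(b-\tfrac12)\kappa_n(b-1)=(K-2n)\kappa_n(b),\label{diff}\\
2b\,\kappa_n(b)=\sqrt{(n+1)(K-n)}\,\kappa_{n+1}(b)+\sqrt{n(K-n+1)}\,\kappa_{n-1}(b).\label{rec}
\end{gather}
The following is a uniform version of the classical limit from Kravchuk to Hermite functions.

\begin{lemma}\label{lem_krav}
For the Kravchuk basis and $n\le M/8$ we have $\|\bkap_n-\ve y_n\|\le C(n+1)^2/M$.
\end{lemma}

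\begin{proof}
Since $\|\ve y_n\|\le C$, we may assume that $\eta=(n+1)^2/M$ is smaller than a suitable absolute constant. Let $T$ be the self-adjoint operator on $\ell_2(\Z+\sigma)$ given by the left-hand side of \eqref{diff}. It vanishes on vectors supported in $|b|>K/2$. Hence $K-2n$ is a simple eigenvalue, at distance at least $2$ from the rest of the spectrum.

For all real $x$ we have $A(x)=L-x^2/(2L)+O(x^4/L^3)$. Therefore
\begin{align*}
(T\ve y_n)(b)={}&\Big(L-\frac{b^2}{2L}\Big)\big(y_n(b+1)+y_n(b-1)\big)-\frac b{2L}\big(y_n(b+1)-y_n(b-1)\big)\\
&+O\big((L^{-1}+b^4L^{-3})(|y_n(b+1)|+|y_n(b-1)|)\big).
\end{align*}
The choice of $K$ gives $Lh^2=1+O(h^2)$. With $x=hb$, Taylor's formula yields
$$
h^{-1/2}(T\ve y_n)(b)=2L\psi_n(x)+\psi_n''(x)-x^2\psi_n(x)+O\Big(h^2\sum_{i+j\le4}\ \sup_{|t-x|\le h}|t^i\psi_n^{(j)}(t)|\Big).
$$
The main term is $(K-2n)\psi_n(x)$. To sum the errors we use \eqref{ladder} and the Sobolev inequality
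$$
h\sum_{b\in\Z+\sigma}\ \sup_{|t-hb|\le h}|f(t)|^2\le C\big(\|f\|_{L_2}^2+h^2\|f'\|_{L_2}^2\big).
$$
We get $\|T\ve y_n-(K-2n)\ve y_n\|\le C\eta$. As $\|\ve y_n\|=1+O(\eta)$, the spectral theorem gives $\|\ve y_n-\theta_n\bkap_n\|\le C\eta$ for some sign $\theta_n$.

The vectors $\ve y_0$ and $\bkap_0$ are nonnegative, so $\theta_0=1$. Now evaluate $\sum_b2b\,\kappa_n(b)y_{n+1}(b)$ first by \eqref{rec}, and then by the Hermite recurrence $2b\,y_{n+1}=\sqrt2\,h^{-1}(\sqrt{n+1}\,y_n+\sqrt{n+2}\,y_{n+2})$. This gives
$$
\theta_{n+1}\sqrt{(n+1)(K-n)}=\theta_n\sqrt{(n+1)M/\pi}+O\big(\eta\sqrt{(n+1)M}\big).
$$
For small $\eta$ it follows that $\theta_{n+1}=\theta_n$, and induction completes the proof.
\end{proof}

\begin{lemma}\label{lem_quad}
In Definition \ref{def_H} we have $|w(b)/\rho(b)-1|\le Ce^{-0.47M}$ for $b\in B_0$. The vectors $\bkap_n$ are orthonormal, $R\bkap_n=(-1)^n\bkap_n$, and $\|\bkap_n-\ve y_n\|\le Ce^{-M/3}$ for $n<2q$.
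\end{lemma}

\begin{proof}
The case $q=0$ is trivial. Otherwise the degree $d$ of $\ell_b$ satisfies $4q-2\le d\le M/4$. The denominator of $\ell_b$ has absolute value $i!\,(d-i)!\ge2^{-d}d!$ for some $i$. So for complex $z$
$$
|\ell_b(z)|\le\frac{(2|z|+d)^d}{d!}\le4^de^{(2|z|+d)/4}\le e^{0.41M+|z|/2}.
$$
We write
$$
w(b)-\rho(b)=\Big(\int_\R\ell_b\rho\,\dd t-\sum_{c\in\Z+\sigma}\ell_b(c)\rho(c)\Big)+\sum_{c\in(\Z+\sigma)\setminus B_1}\ell_b(c)\rho(c).
$$
In the last sum $|c|\ge7M/16$, so it is at most $Che^{(0.41+0.22-1.2)M}=Che^{-0.57M}$ in absolute value. By Poisson summation, the bracket is bounded by $\sum_{j\ne0}|\int_\R\ell_b(t)\rho(t)e(-jt)\,\dd t|$. We move the contour to the line $\operatorname{Im}z=-\operatorname{sgn}(j)M/2$. The $j$-th term is then at most
$$
e^{(0.41+1/4+\pi/2-\pi|j|)M}\int_\R\rho(t)e^{|t|/2}\,\dd t,
$$
and the integral is at most $2\sqrt\pi e^{M/(32\pi)}$. Hence the bracket is $O(e^{-0.9M})$. Since $\rho(b)\ge he^{-0.1M}$ on $B_0$, the first claim follows.

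The function $w$ is even, and by construction $\sum_bw(b)p(b)=\int_\R p\rho\,\dd t$ for every polynomial $p$ of degree at most $d$. Taking $p(t)=H_i(ht)H_j(ht)$ shows that the vectors $\ve s_j$, $j<2q$, are orthonormal. They are supported in $B_1$, whereas the vectors $\ve c_j$, $j<2q$, vanish there. Thus $I-\sum_{j<2q}(\ve s_j-\ve c_j)(\ve s_j-\ve c_j)^T$ is an orthogonal reflection which commutes with $R$ and exchanges $\ve c_j$ with $\ve s_j$. By \eqref{def_herm} it maps the orthonormal basis $\{\ve c_n\}$ to $\{\bkap_n\}$. Finally, $s_n=(w/\rho)^{1/2}y_n$, and the last claim follows from the first one and Lemma \ref{lem_samples}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm_acc}]
Corollary \ref{cor_basis} applies to both choices. Theorem \ref{thm_lift} and Lemma \ref{lem_poisson} give $\|\bphi_n-\bPsi_n\|=\|\bkap_n-\ve v_\sigma\|$ for $n<M$. It remains to apply Lemmas \ref{lem_samples}--\ref{lem_quad}, noting that $n\le N/20$ implies $n<2q$ for all large $N$. The finitely many other $N$ are absorbed in the constant.
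\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm_two} and Remark \ref{rem_unroll}]
Here $\sigma=0$ and $M$ is even. By Lemma \ref{lem_chirp}, $\langle\F\ve g_b,\ve g_c\rangle=\overline{\ve g_{-b}\cdot\ve g_c}$ equals $M^{-1/2}e(-bc/M)$ if $b-c\in\Z$, and is zero otherwise. This means that $\F G_\beta=G_\beta\F$, where the DFT on the right acts on $V_M^\beta$. So the vectors $\ve x_n$ and $\ve z_n$ together form an orthonormal basis, and they have eigenvalue $(-\ii)^n$. If $\bphi$ is real and $\F\bphi=(-\ii)^n\bphi$, then
$$
\overline{G_\beta\bphi}=\F G_\beta R\bphi=\ii^nG_\beta\bphi ,
$$
which shows that $\ve x_n$ and $\ve z_n$ are real. Moreover, $n'\equiv n\pmod4$ and the labels in \eqref{radix} run through $\N$. This proves the first assertion.

Fix $n$, and let $E(M)$ and $E'(M)$ denote $\|\bphi_n-\bPsi_n\|^2$ in $V_M^0$ and $V_M^{1/2}$ respectively. For $n\le M-2$, comparing \eqref{radix} with \eqref{split} gives $2E(2M)=E(M)+E'(M)$. Let $N_0$ be the least power of two with $N_0\ge20(n+1)^a$. If $N\le N_0$, the required estimate follows from $E(N)\le C$. Otherwise, summing over powers of two and using Theorem \ref{thm_acc}, we get
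$$
NE(N)=N_0E(N_0)+\sum_{N_0\le M<N}ME'(M)\le C(n+1)^a.
$$

Finally, the composition of the maps $G_0$ from length $N/4$ to $M$ and from $M$ to $N$ has kernel
$$
(NM)^{-1/2}e(-1/8-kc/M)\sum_{b=0}^{M-1}e\big((b-c-k/2)^2/M\big).
$$
For $4\mid M$, formula \eqref{gauss2} shows that this is $M^{-1/2}e(-kc/M)$ for even $k$ and zero for odd $k$. The composition therefore sends $\bphi$ to $(\F\bphi)(k/2)/\sqrt2$ on even $k$. The two phase factors cancel the eigenvalue up to sign, which proves the remark.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm_frft}]
Part (i) is immediate.

(ii) Comparison with an integral gives $\|[f]\|\le C\sup_x(1+x^2)|f(x)|$ uniformly in $N$. Since $|\psi_n|\le1$, the Hermite recurrence then gives $\|\bPsi_n\|\le C(n+1)$ for all $n$. Write $f=\sum f_n\psi_n$, where $f_n$ decays faster than any power of $n$. We have
$$
\|\F_\alpha[f]-[\Phi_\alpha f]\|\le\sum_{n\ge0}|f_n|\,\|\F_\alpha\bPsi_n-e^{-\ii n\alpha}\bPsi_n\|.
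$$
The last norm is always at most $C(n+1)$, and for $n\in\N$ it is at most $2\|\bphi_n-\bPsi_n\|$. The claims follow from Theorems \ref{thm_acc}--\ref{thm_all} and dominated convergence.

(iii) A DFT of any length $N$ takes $O(N\log N)$ operations. By the transposition principle it suffices to compute the coefficients $\langle\ve a,\bphi_n\rangle$. In the balanced case
\begin{equation}\label{algo}
\langle\ve a,\bphi_n\rangle=2^{-1/2}\sum_{b\in B}\kappa_{m(n)}(b)\big(e(-n/8)\langle\ve a,\ve g_b\rangle+e(n/8)\langle\ve a,\overline{\ve g_b}\rangle\big).
\end{equation}
The inner products on the right are obtained by two DFTs and diagonal scalings. It remains to apply the Kravchuk matrix twice. Up to diagonal scalings, this matrix maps the coefficients of a polynomial $p$ of degree at most $K$ to those of
$$
(1-t)^Kp\Big(\frac{1+t}{1-t}\Big)=(1-t)^Kp\Big(\frac2{1-t}-1\Big).
$$
This requires rescalings, a reversal of coefficients and two shifts $p(t)\mapsto p(t\pm1)$. As observed in \cite{ASU}, a shift is one convolution: the new coefficients satisfy $i!\,\tilde a_i=\sum_{j\ge i}j!\,a_j(\pm1)^{j-i}/(j-i)!$. The total cost is $O(N\log N)$.

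For $N=2^r$ one DFT gives $G_0^*\ve a$ and $G_{1/2}^*\ve a$. We expand the second vector as above and the first recursively, and combine the results by \eqref{radix}. The costs of the levels sum to $O(N\log N)$. The other lengths are treated in the Appendix.

(iv) We use the following result \cite[Theorem 1.1]{IJJS}: any element of $SU(2)$ can be implemented in the irreducible representation of dimension $K+1$, in its weight basis, with error $\epsilon$ by a circuit of size polynomial in $\log(K+1)$ and $\log(1/\epsilon)$. This applies to the Kravchuk matrix.

In the balanced case, \eqref{algo} factors into four unitary steps. First pass to the basis $\ve g_b$, $b\in\frac12\Z$, by a DFT with diagonal phases. Next convert the coordinates with $b\notin\Z+\sigma$ into the numbers $\langle\ve a,\overline{\ve g_b}\rangle$, $b\in B$; by Lemma \ref{lem_chirp}(iii) this is a DFT of length $M$ with diagonal phases. Then expand both halves in the basis $\{\bkap_n\}$. Finally apply a $2\times2$ unitary matrix to each pair of coordinates and relabel by \eqref{labels}. All the phases and relabellings are computable in time polynomial in $r$ and $\log(1/\epsilon)$, and the DFTs are quantum Fourier transforms. The recursion \eqref{radix} uses $O(r)$ controlled steps of these kinds. The map $\F_\alpha$ needs this circuit, its inverse and one more diagonal phase.
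\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm_mehler}]
Let $\ve u=e(m/8)G\bkap_m$. For the two indices in \eqref{labels} we have
$$
2\bphi_n\bphi_n^T=\ve u\ve u^*+\overline{\ve u}\ve u^T\pm(\ve u\ve u^T+\overline{\ve u}\ve u^*),
$$
with the plus sign for $n=m$. Since $\ve u\ve u^T=\ii^mG\bkap_m\bkap_m^TG^T$, the indices $n<M$ contribute $P_+(t)$. For the second index, $t^n$ is $t^{N-1}t^{-m}$ multiplied by $t$ if $M+m$ is odd and by $1/t$ if $M+m$ is even. As $R\bphi_n=(-1)^m\bphi_n$, these indices contribute the second term. The Kravchuk block of $U(t)$ is the $K$-th symmetric power of $\frac12\big(\begin{smallmatrix}1+t&1-t\\1-t&1+t\end{smallmatrix}\big)$, and the binomial theorem gives \eqref{wigner}.
\end{proof}

\appendix
\section{The remaining values of $N$}

Here $\sigma=0$ and $N$ is arbitrary. We prove Theorem \ref{thm_all} and the remaining case of Theorem \ref{thm_frft}(iii).

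\subsection{An auxiliary eigenbasis}

The use of Dirichlet characters goes back to Morton \cite{Morton}; see also \cite{PWD}. We give the details because we need a pointwise bound. First let $N=p^a$ with $p$ prime, and allow the kernel of $\F$ to be $N^{-1/2}e(-ukl/N)$ with $p\nmid u$. For a primitive character $\chi$ modulo $p^c$, $c\ge1$, and for $0\le j\le a-c$, put $f_{\chi,j}(k)=\chi(k/p^j)$ if $p^j\mid k$, and $f_{\chi,j}(k)=0$ otherwise. These vectors are orthogonal. The formula for Gauss sums of primitive characters shows that $\F\ve f_{\chi,j}$ is a multiple of $\ve f_{\overline\chi,a-c-j}$.

Their orthogonal complement is spanned by the normalized indicators $\ve d_j$ of $p^j\Z$, $0\le j\le a$. We have $\F\ve d_j=\ve d_{a-j}$ and $\ve d_i\cdot\ve d_j=p^{-|i-j|/2}$. So an orthogonal basis of the complement consists of the nonzero vectors among
$$
\ve d_{\lfloor a/2\rfloor}\pm\ve d_{\lceil a/2\rceil},\qquad \ve d_j-p^{-1/2}\ve d_{j+1},\qquad\ve d_{a-j}-p^{-1/2}\ve d_{a-j-1}\qquad(0\le j<\lfloor a/2\rfloor).
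$$
After normalization we have an orthonormal basis that $\F$ permutes up to scalar factors. Each of its vectors is even or odd and satisfies $|f(k)|\le3(\gcd(k,N)/N)^{1/2}$. Expansion in this basis takes $O(N\log N)$ operations, by Fourier transforms on the groups $(\Z/p^{a-j}\Z)^\times$.

For general $N$, the Chinese remainder theorem writes $\F$ as a tensor product of such transforms, and we take the tensor product of the bases. A vector $\ve f$ of the product basis is either an eigenvector, or is orthogonal to $\F\ve f$. In the second case we replace the pair by the two eigenvectors $(\ve f+\overline\lambda\F\ve f)/\sqrt2$, where $R\ve f=\lambda^2\ve f$. This gives an orthonormal eigenbasis $\{\ve c_n\}_{n\in\N}$ with an $O(N\log N)$ expansion algorithm. By the divisor bound,
\begin{equation}\label{flat}
|c_n(k)|\le N^{o(1)}\big(\gcd(k,N)/N\big)^{1/2}.
\end{equation}

\subsection{The Hermite-type eigenbasis}

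Let $J=\lceil\log N\rceil$. We assume that $N$ is large, and take $\bphi_n=\ve c_n$ otherwise. In what follows $m,n<J$ and $m\equiv n\pmod4$. To the pairs $m<n$ assign distinct vectors $\ve c_{m,n}$ with eigenvalue $(-\ii)^n$, chosen arbitrarily among $\ve c_j$, $j\ge J$. Let $\mathcal E$ consist of these vectors and of $\ve c_0,\dots,\ve c_{J-1}$. Put
$$
\ve a_n=\bPsi_n-\sum_{\ve c\in\mathcal E}\langle\bPsi_n,\ve c\rangle\ve c,\qquad
\ve b_n=\ve a_n+N^{-1/4}\sum_{m>n}\ve c_{n,m}-N^{1/4}\sum_{m<n}\langle\ve a_n,\ve a_m\rangle\ve c_{m,n},
$$
and define
\begin{equation}\label{general}
\ve s_n=\frac{\ve b_n}{\|\ve b_n\|},\qquad \bphi_j=\ve c_j-\sum_{n<J}\langle\ve c_j,\ve s_n-\ve c_n\rangle(\ve s_n-\ve c_n),\qquad j\in\N.
\end{equation}

Mehta's identity $\F\bPsi_n=(-\ii)^n\bPsi_n$ \cite{Mehta} shows that $\ve b_n$ has eigenvalue $(-\ii)^n$. For $m<n$ the only element of $\mathcal E$ occurring in both $\ve b_m$ and $\ve b_n$ is $\ve c_{m,n}$, and its contribution to $\langle\ve b_n,\ve b_m\rangle$ cancels $\langle\ve a_n,\ve a_m\rangle$. Thus the vectors $\ve b_n$ are orthogonal to each other and to $\ve c_0,\dots,\ve c_{J-1}$.

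Next we estimate them. Let $D=\sqrt N\log N$. Since $\sum_{1\le k\le D}\gcd(k,N)^{1/2}\le D\sum_{d\mid N}d^{-1/2}$, the bound \eqref{flat} gives $\sum_{|k|\le D}|c_j(k)|\le N^{o(1)}$. We have $|\Psi_n(k)|\le CN^{-1/4}$, and by \eqref{tail} the samples with $|k|>D$ contribute $O(1/N)$ in total. Hence $|\langle\bPsi_n,\ve c_j\rangle|\le N^{-1/4+o(1)}$ for all $j$. As $|\mathcal E|\le J^2$, Lemma \ref{lem_samples} gives $|\langle\ve a_n,\ve a_m\rangle-\delta_{mn}|\le N^{-1/2+o(1)}$. It follows that $\ve b_n\neq\ve 0$ and $\|\ve s_n-\bPsi_n\|\le N^{-1/4+o(1)}$.

As in Lemma \ref{lem_quad}, the map $\ve c_j\mapsto\bphi_j$ in \eqref{general} is a unitary reflection. It commutes with $\F$ and sends $\ve c_n$ to $\ve s_n$ for $n<J$. This proves Theorem \ref{thm_all}. Applying the reflection takes $O(NJ)$ operations, which completes the proof of Theorem \ref{thm_frft}(iii).

\begin{thebibliography}{99}\small
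\bibitem{ASU} A.~V. Aho, K. Steiglitz and J.~D. Ullman. Evaluating polynomials at fixed sets of points. \emph{SIAM J. Comput.} 4 (1975).
\bibitem{AW} N.~M. Atakishiyev and K.~B. Wolf. Fractional Fourier--Kravchuk transform. \emph{J. Opt. Soc. Amer. A} 14 (1997).
\bibitem{Bradley} W.~F. Bradley. Sparse eigenvectors of the discrete Fourier transform. arXiv:0911.2922.
\bibitem{CKO} \c{C}. Candan, M.~A. Kutay and H.~M. Ozaktas. The discrete fractional Fourier transform. \emph{IEEE Trans. Signal Process.} 48 (2000).
\bibitem{DS} B.~W. Dickinson and K. Steiglitz. Eigenvectors and functions of the discrete Fourier transform. \emph{IEEE Trans. Acoust. Speech Signal Process.} 30 (1982).
\bibitem{Grunbaum} F.~A. Gr\"unbaum. The eigenvectors of the discrete Fourier transform: a version of the Hermite functions. \emph{J. Math. Anal. Appl.} 88 (1982).
\bibitem{GH} S. Gurevich and R. Hadani. On the diagonalization of the discrete Fourier transform. arXiv:0808.3281.
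\bibitem{IJJS} V. Iyer, S. Jain, S. Jordan and R.~D. Somma. Efficient quantum circuits for high-dimensional representations of $SU(n)$ and Ramanujan quantum expanders. arXiv:2602.15180.
\bibitem{KLS} R. Koekoek, P.~A. Lesky and R.~F. Swarttouw. \emph{Hypergeometric Orthogonal Polynomials and Their $q$-Analogues}. Springer, 2010.
\bibitem{Kuz} A. Kuznetsov. Explicit Hermite-type eigenvectors of the discrete Fourier transform. arXiv:1501.07646.
\bibitem{KK} A. Kuznetsov and M. Kwa\'snicki. Minimal Hermite-type eigenbasis of the discrete Fourier transform. arXiv:1706.08740.
\bibitem{MP} J.~H. McClellan and T.~W. Parks. Eigenvalue and eigenvector decomposition of the discrete Fourier transform. \emph{IEEE Trans. Audio Electroacoust.} 20 (1972).
\bibitem{Mehta} M.~L. Mehta. Eigenvalues and eigenvectors of the finite Fourier transform. \emph{J. Math. Phys.} 28 (1987).
\bibitem{Morton} P. Morton. On the eigenvectors of Schur's matrix. \emph{J. Number Theory} 12 (1980).
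\bibitem{OAKB} H.~M. Ozaktas, O. Ar{\i}kan, M.~A. Kutay and G. Bozda\u{g}{\i}. Digital computation of the fractional Fourier transform. \emph{IEEE Trans. Signal Process.} 44 (1996).
\bibitem{PD} S.-C. Pei and J.-J. Ding. Closed-form discrete fractional and affine Fourier transforms. \emph{IEEE Trans. Signal Process.} 48 (2000).
\bibitem{PWD} S.-C. Pei, C.-C. Wen and J.-J. Ding. Closed-form orthogonal DFT eigenvectors generated by complete generalized Legendre sequence. \emph{IEEE Trans. Circuits Syst. I} 55 (2008).
\bibitem{Su} X. Su, R. Tao and X. Kang. Analysis and comparison of discrete fractional Fourier transforms. \emph{Signal Process.} 160 (2019).
\bibitem{WG} Z. Wang and G. Gong. A note on the diagonalization of the discrete Fourier transform. arXiv:0902.1267.
\end{thebibliography}

\end{document}
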